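\documentclass[11pt]{article}
\title{Centers of combable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\maketitle

\begin{abstract}
We prove a splitting theorem for the center of a combable group. Let $G$ have a synchronous combing of linear length, as every automatic group does, and suppose that its rational cohomological dimension or its asymptotic dimension is finite. We show that the center $Z$ of $G$ is finitely generated and undistorted, and that $G$ is bilipschitz equivalent to $Z\times G/Z$. This determines which central extensions of finite dimensional groups have such a combing. The splitting also holds for every finitely generated group quasi-isometric to a CAT(0) group.
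\end{abstract}

\section{Introduction}
\subsection{Combings.}
\begin{defn}\label{def:combing}
Let $G$ be a finitely generated group with a left invariant word metric $d$, and write $|x|=d(1,x)$. A linear combing of $G$ is a family of maps $\gamma_x:\{0,1,2,\ldots\}\to G$, one for each $x\in G$, such that for some integer $K\geq1$ and all $x,y,s,t$,
$$\gamma_x(0)=1,\qquad \gamma_x(t)=x\ \text{ if } t\geq K|x|,\qquad
d(\gamma_x(s),\gamma_y(t))\leq K\big(d(x,y)+|s-t|\big).$$
\end{defn}

Thus every element is joined to the identity by a path of linear length, and paths with nearby endpoints fellow travel synchronously. The existence of a linear combing is a quasi-isometry invariant. It is a coarse form of the fact that a CAT(0) space contracts to a point along geodesics. The condition is one-sided, in that it does not compare paths which start at different points.

\paragraph{Examples of linear combings.} The following groups have linear combings.
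\begin{itemize}
\item Automatic groups and, more generally, the groups called combable in \cite[\S3.6]{ECHLPT}.
\item The semihyperbolic groups of Alonso and Bridson \cite{AB}.
\item Finitely generated groups quasi-isometric to CAT(0) groups. These need not be CAT(0), as cocompact lattices in $\widetilde{\mathrm{SL}}_2(\R)$ show.
\item Central extensions of linearly combable groups by $\Z^k$ whose extension class is bounded. This follows from work of Gersten \cite{Gersten}.
\end{itemize}

\paragraph{Known obstructions to linear combings.} The standard obstructions come from coning off cycles.
\begin{itemize}
\item A linearly combable group is of type $F_\infty$ and has at most quadratic Dehn function \cite{Alonso,ECHLPT}. This excludes the $3$-dimensional Heisenberg group.
\item There are similar filling inequalities in all dimensions. Epstein and Thurston used them to exclude $\mathrm{SL}_n(\Z)$ for $n\geq3$ \cite[Chapter 10]{ECHLPT}. Burillo \cite{Burillo} used them to exclude the higher Heisenberg groups and the nonabelian groups of unipotent upper triangular matrices.
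\end{itemize}
To apply these inequalities, one has to find cycles in the given group which are hard to fill. The necessary dimension can be arbitrarily large, since the Heisenberg group of dimension $2n+1$ has Euclidean filling functions up to dimension $n$ \cite{Young}.

\subsection{Centers.}
The center of the fundamental group of a closed nonpositively curved manifold gives a Euclidean factor of the universal cover \cite{GW,LY}. This theorem has well known analogues for groups with two-sided combings. The center of a biautomatic group is finitely generated and undistorted, by Gersten and Short \cite{GS}, and the same holds for semihyperbolic groups \cite{AB}. Mosher \cite{Mosher} and Neumann and Reeves \cite{NR} determined which central extensions are biautomatic.

It is natural to ask whether one side of the combing is enough. To our knowledge, it was not known that the center is finitely generated, or that a central element of infinite order is undistorted, even in an automatic group with a finite classifying space. We answer the question for all groups of finite dimension.

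\begin{theorem}\label{introtheorem}
Let $G$ be a finitely generated group with a linear combing. Suppose that for some integer $n$, at least one of the following holds.
\begin{enumerate}
\item[(i)] $\cd_\Q G\leq n$.
\item[(ii)] $\asdim G\leq n$.
\item[(iii)] Some asymptotic cone of $G$ contains no bilipschitz copy of $\R^{n+1}$.
\end{enumerate}
Then the center $Z$ of $G$ is finitely generated, has torsion free rank at most $n$, and is undistorted in $G$. Moreover, for every subgroup $A\leq Z$ there is a set-theoretic section $s:G/A\to G$ such that $(a,q)\mapsto a\,s(q)$ is a bilipschitz bijection $A\times G/A\to G$.
\end{theorem}

Condition (i) holds whenever $G$ acts properly on a finite dimensional contractible complex. Condition (iii) holds whenever $G$ is quasi-isometric to a CAT(0) group (see \S\ref{subsection:frames}), so the theorem applies to all such groups. Theorem \ref{introtheorem} is deduced in \S\ref{subsection:splitting} from Theorem \ref{maintheorem}.

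For a finitely generated abelian group $A$, we call a class in $H^2(Q;A)$ \emph{weakly bounded} if it is represented by a cocycle $c$ such that $\{c(q,q'):q\in Q\}$ is finite for every $q'\in Q$. These are exactly the classes of quasi-isometrically trivial extensions \cite{KL,FS}, and they need not be bounded \cite{FS,AM}. We obtain a converse to Gersten's construction.

\begin{corollary}\label{introcorollary}
Let $1\to A\to E\to Q\to1$ be a central extension with $A$ and $Q$ finitely generated, and suppose that $\cd_\Q Q$ or $\asdim Q$ is finite. Then $E$ has a linear combing if and only if $Q$ has one and the class of the extension is weakly bounded. In particular, if $E$ is automatic, then the class is weakly bounded.
\end{corollary}

\paragraph{Two-sided combings.} We indicate why the earlier proofs do not apply. If $a$ is central and $x$ is a generator, then the paths $\gamma_a$ and $x\gamma_a$ begin at adjacent points and end at adjacent points. For a two-sided combing they must fellow travel. Every point of $\gamma_a$ then conjugates the generators into a fixed finite set, so $\gamma_a$ stays near the center. With a one-sided combing there is no such control on $\gamma_a$.

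\paragraph{One-sided combings.} Our proof does not follow the paths $\gamma_a$. We consider Lipschitz maps $\sigma:\Z^m\to G$ and $f:G\to\R^m$ whose composition is asymptotic to the inclusion, with $m$ as large as possible. By averaging over the center and differentiating at infinity, we arrange that $f(ax)=f(x)+\chi(a)$ for a homomorphism $\chi:Z\to\R^m$. If $|\chi(a)|$ is much smaller than $|a|$, then $\sigma$ and $a\sigma$ are parallel sheets whose separation is comparable to $|a|$. The combing fills in the slab between them. A volume estimate shows that this slab is nondegenerate in $m+1$ directions, contrary to the choice of $m$.

The principle that flats of maximal dimension have no distant parallels is familiar from the theory of asymptotic rank; see Kleiner \cite{Kleiner}, Wenger \cite{Wenger}, and Kleiner and Lang \cite{KLang}. Replacing a map by an ergodic limit of its translates is a device used by Shalom \cite{Shalom} for quasi-isometries and by Antonelli and Young \cite{AY} for maps between nilpotent groups.

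\paragraph{The dimension hypothesis.} Conditions (i)--(iii) serve only to bound $m$. Without them we obtain an alternative: either the center splits off as in Theorem \ref{introtheorem}, or every asymptotic cone of $G$ contains bilipschitz copies of all Euclidean spaces. We know of no automatic group of the second kind, but we have not ruled one out. Our proof also uses centrality in an essential way, and it does not decide whether an automatic group can have a distorted noncentral element.

\section{Background}

Throughout, $G$ is a finitely generated group and $Z$ is its center. For $a\in Z$, left multiplication by $a$ is an isometry of $G$ satisfying
\begin{equation}\label{eq:displacement}
d(x,ax)=|a|\qquad\text{for all }x\in G.
\end{equation}
We equip $\Z^m$ and $\R^m$ with the $\ell^1$ norm, also written $|\cdot|$. A \emph{box} is a product of intervals with integer endpoints, and $I_R^m=[0,R]^m$ for a positive integer $R$. A map from a box to $G$ is always defined on the lattice points of the box. It is $L$-Lipschitz as soon as it sends adjacent lattice points to points at distance at most $L$.

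\subsection{Signed volume}
Let $m\geq1$. We triangulate $\R^m$ by the simplices with ordered vertices
$$p,\quad p+e_{i_1},\quad p+e_{i_1}+e_{i_2},\quad\ldots,\quad p+e_{i_1}+\cdots+e_{i_m},$$
where $p\in\Z^m$ and $(i_1,\ldots,i_m)$ is a permutation of $(1,\ldots,m)$. This triangulation is $\Z^m$-invariant. On each facet of a box, it restricts to the corresponding triangulation in dimension $m-1$.

A vector valued function on the lattice points of a box will be extended affinely over each simplex, without change of notation. Each partial derivative of the extension is a difference of values at adjacent lattice points, so it is bounded by the Lipschitz constant.

\begin{defn}
The signed volume of a map $u$ from an $m$-dimensional box $B$ to $\R^m$ is
$$\Vol(u;B)=\int_B du_1\wedge\cdots\wedge du_m.$$
\end{defn}

\begin{lemma}\label{lem:perturb}
If $u,v:I_R^m\to\R^m$ are $\Lambda$-Lipschitz and $|u-v|\leq\eta$, then
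$$|\Vol(u;I_R^m)-\Vol(v;I_R^m)|\leq 2m\cdot m!\,\Lambda^{m-1}\eta R^{m-1}.$$
\end{lemma}

\begin{proof}
Replace the coordinates of $v$ by those of $u$ one at a time. By Stokes' theorem, the $i$-th replacement changes the volume by
$$\pm\int_{\partial I_R^m}(u_i-v_i)\,du_1\wedge\cdots\wedge du_{i-1}\wedge dv_{i+1}\wedge\cdots\wedge dv_m.$$
The integrand is at most $\eta\,(m-1)!\,\Lambda^{m-1}$ in absolute value, and the boundary has area $2mR^{m-1}$.
\end{proof}

\subsection{Frames and rank}\label{subsection:frames}

\begin{defn}
An $m$-frame in $G$ is a pair of Lipschitz maps $\sigma:\Z^m\to G$ and $f:G\to\R^m$ such that
$$|f(\sigma(p))-p|=o(|p|)\qquad\text{as }|p|\to\infty.$$
It is equivariant if there is a homomorphism $\chi:Z\to\R^m$ with $f(ax)=f(x)+\chi(a)$ for all $a\in Z$ and $x\in G$. We write $\rk(G)$ for the supremum of those $m\geq0$ for which $G$ has an $m$-frame.
\end{defn}

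Comparing $f\circ\sigma$ with the identity by Lemma \ref{lem:perturb}, we see that an $m$-frame with $m\geq1$ satisfies
\begin{equation}\label{eq:framevolume}
\Vol(f\circ\sigma;I_R^m)=R^m+o(R^m).
\end{equation}

\begin{lemma}\label{lem:rank}
Each of the conditions (i), (ii), (iii) of Theorem \ref{introtheorem} implies that $\rk(G)\leq n$.
\end{lemma}

\begin{proof}
Suppose that $(\sigma,f)$ is an $m$-frame with $m>n$, and that both maps are $L$-Lipschitz. We show that each condition fails.

\paragraph{Cohomological dimension.} Let $C_k=\Q[G^{k+1}]$ be the homogeneous bar resolution of $\Q$ over $\Q G$. If (i) holds, then $C_*$ is chain homotopy equivalent to a projective resolution which vanishes in degree $m$. Hence there are $\Q G$-linear maps $h:C_k\to C_{k+1}$ such that $\mathrm{id}=\partial h+h\partial$ on $C_m$. Define a $\Q$-linear map $\omega:C_m\to\R$ by
$$\omega(x_0,\ldots,x_m)=\frac1{m!}\det\big(f(x_1)-f(x_0),\ldots,f(x_m)-f(x_0)\big).$$
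This is the integral of the volume form of $\R^m$ over an affine simplex, so $\omega\circ\partial=0$.

Let $S_R\in C_m$ be obtained by applying $\sigma$ to the vertices of the fundamental chain of the triangulated cube $I_R^m$. Then
$$\Vol(f\circ\sigma;I_R^m)=\omega(S_R)=\omega(h\partial S_R).$$
The chain $\partial S_R$ is a signed sum of $O(R^{m-1})$ tuples of diameter at most $mL$. Such tuples fall into finitely many $G$-orbits. Therefore $h$ sends each of them to a combination of boundedly many tuples, with bounded coefficients and bounded diameters. Since $f$ is Lipschitz, $\omega\circ h$ is bounded on them. Thus $\omega(h\partial S_R)=O(R^{m-1})$, contradicting \eqref{eq:framevolume}.

\paragraph{Asymptotic dimension.} If (ii) holds, then $G$ has a cover by nonempty sets of uniformly bounded diameter such that each closed ball of radius $mL$ meets at most $n+1$ of them. Mark a point in each set, and let $\pi(x)$ be the marked point of some set containing $x$. The map $f\circ\pi\circ\sigma$ is at bounded distance from $f\circ\sigma$, and so it is Lipschitz on $\Z^m$. It takes at most $n+1\leq m$ values on the vertices of any simplex, so its signed volume is zero. By Lemma \ref{lem:perturb}, this contradicts \eqref{eq:framevolume}.

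\paragraph{Asymptotic cones.} Consider an asymptotic cone of $G$, defined by an ultrafilter $\mathcal U$ and scales $r_j\to\infty$. By homogeneity we may take all base points to be $1$. The formulas
$$\sigma_\infty(v)=\big[\sigma(\lfloor r_jv\rfloor)\big],\qquad f_\infty([x_j])=\lim_{\mathcal U}f(x_j)/r_j$$
define Lipschitz maps from $\R^m$ to the cone and back, and $f_\infty\circ\sigma_\infty$ is the identity. Hence $\sigma_\infty$ is a bilipschitz embedding, and (iii) fails.
\end{proof}

\paragraph{CAT(0) spaces.} Let $X$ be a proper CAT(0) space with cocompact isometry group. By \cite[Theorems A and C]{Kleiner}, compact subsets of asymptotic cones of $X$ have topological dimension at most the largest dimension of a flat in $X$, which is finite. A group quasi-isometric to $X$ therefore satisfies (iii) for some $n$.

\subsection{Filling cubes}
The next lemma is a discrete version of the usual coning construction; compare \cite[Chapter 10]{ECHLPT}. It is our only use of the combing in the proof of Theorem \ref{introtheorem}.

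\begin{lemma}\label{lem:fill}
Suppose that $G$ has a linear combing with constant $K$. Let $k\geq2$ and $L\geq1$ be integers, and let $u:\partial I_R^k\cap\Z^k\to G$ be $L$-Lipschitz on each facet. Then $u$ extends to a $24kK^2L$-Lipschitz map $I_R^k\to G$.
\end{lemma}

\begin{proof}
Two lattice points $p,q$ on facets which are not opposite can be joined within those facets by a lattice path of length $|p-q|$. If they lie on opposite facets, they can be joined through a third facet by a path of length at most $|p-q|+2R\leq3|p-q|$. Hence $u$ is $3L$-Lipschitz. After a left translation we may assume that $u(0)=1$, so that $|u(p)|\leq3kLR$ for all $p$.

Let $o$ be the midpoint of the cube. For a lattice point $p\neq o$ of the cube, let $\pi(p)$ be the boundary lattice point obtained by projecting $p$ radially from $o$ to the boundary and rounding each coordinate down. If $o$ is a lattice point, let $\pi(o)=0$. Put
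$$r(p)=\min_i\min(p_i,R-p_i),\qquad t(p)=3kKL\max\big(0,R-4r(p)\big),$$
and define $\bar u(p)=\gamma_{u(\pi(p))}(t(p))$. On the boundary we have $\pi(p)=p$ and $t(p)\geq K|u(p)|$, so $\bar u$ extends $u$.

Let $p$ and $q$ be adjacent. If $r(p)$ and $r(q)$ are both at least $R/4$, then $\bar u(p)=\bar u(q)=1$. Otherwise we may assume that $r(p)<R/4$, that is, $\|p-o\|_\infty>R/4$. Nonzero vectors in any normed space satisfy
$$\left\|\frac{\xi}{\|\xi\|}-\frac{\xi'}{\|\xi'\|}\right\|\leq\frac{2\|\xi-\xi'\|}{\|\xi\|}.$$
If $q\neq o$, it follows that the radial projections of $p$ and $q$ differ by less than $4$ in each coordinate, so $\|\pi(p)-\pi(q)\|_\infty\leq4$. If $q=o$, then $R<4$ and the same bound holds. Since $|t(p)-t(q)|\leq12kKL$, we conclude that
$$d(\bar u(p),\bar u(q))\leq K(12kL+12kKL)\leq24kK^2L,$$
as required.
\end{proof}

\section{Centers of groups with linear combings.}
In this section we prove Theorem \ref{introtheorem} and Corollary \ref{introcorollary}. The argument has three parts.
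\begin{itemize}
\item First, we show that large Lipschitz cubes with a definite amount of signed volume give rise to an equivariant frame of the same dimension. This holds in every finitely generated group.
\item Second, we use the combing to show that, for an equivariant frame of maximal dimension, the homomorphism $\chi$ is a quasi-isometric embedding.
\item Finally, we use that frame to split off each central subgroup.
\end{itemize}

\subsection{Differentiation at infinity.}
A Lipschitz map on $\Z^m$ need not be asymptotic to a linear map, but a stationary random one is. We use this in the following form. Part (a) is Wiener's ergodic theorem \cite{Wiener}, and part (b) is the bounded case of a theorem of Boivin and Derriennic \cite{BD}.

\begin{theorem}\label{thm:ergodic}
Let $(T_p)_{p\in\Z^m}$ be an ergodic measure preserving action on a probability space $(\Omega,\nu)$.
\begin{enumerate}
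\item[(a)] If $J:\Omega\to\R$ is bounded and measurable, then for almost every $\xi$,
$$\lim_{R\to\infty}R^{-m}\sum_{p\in\{0,\ldots,R-1\}^m}J(T_p\xi)=\int J\,d\nu.$$
\item[(b)] Suppose that $F:\Z^m\times\Omega\to\R^m$ satisfies $F(p+q,\xi)=F(p,\xi)+F(q,T_p\xi)$, and that each $F(p,\cdot)$ is bounded and measurable. Then there is a linear map $D:\R^m\to\R^m$ such that, for almost every $\xi$, we have $|F(p,\xi)-Dp|=o(|p|)$ as $|p|\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Equivariant frames.}
By \eqref{eq:displacement}, averaging a Lipschitz function over a finite subset of the center changes it by a bounded amount. Such a change has a negligible effect on the signed volume of a large cube. We may therefore average first and differentiate afterwards.

\begin{prop}\label{prop:equivariant}
Let $m\geq1$. Suppose there are constants $L,c>0$ such that, for arbitrarily large $R$, there are $L$-Lipschitz maps $\sigma_R:I_R^m\to G$ and $f_R:G\to\R^m$ with
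$$\Vol(f_R\circ\sigma_R;I_R^m)\geq cR^m.$$
Then $G$ has an equivariant $m$-frame.
\end{prop}

\begin{proof}
Extend each $\sigma_R$ to an $L$-Lipschitz map on $\Z^m$ by composing it with the nearest point retraction onto $I_R^m$.

\paragraph{Averaging over the center.} The group $Z$ is countable and abelian, so it has nonempty finite subsets $\Phi_j$ such that
$$\epsilon_j(b):=\frac{\#(b\Phi_j\,\triangle\,\Phi_j)}{\#\Phi_j}\longrightarrow0\qquad\text{for every }b\in Z.$$
Choose scales $R_j$ as in the hypothesis with $R_j\geq j\,(1+\max_{a\in\Phi_j}|a|)$, and put
$$\sigma^j=\sigma_{R_j},\qquad f^j(x)=\frac1{\#\Phi_j}\sum_{a\in\Phi_j}f_{R_j}(ax).$$
The map $f^j$ is $L$-Lipschitz, and $|f^j-f_{R_j}|\leq LR_j/j$ by \eqref{eq:displacement}. By Lemma \ref{lem:perturb},
\begin{equation}\label{eq:averagedvolume}
\liminf_{j\to\infty}R_j^{-m}\Vol(f^j\circ\sigma^j;I_{R_j}^m)\geq c.
\end{equation}
For $x,y\in G$, the function $a\mapsto f_{R_j}(ayx)-f_{R_j}(ay)$ on $Z$ is bounded by $L|x|$. Comparing its averages over $b\Phi_j$ and $\Phi_j$, and using that $b$ is central, we get
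\begin{equation}\label{eq:defect}
\big|f^j(ybx)-f^j(yb)-f^j(yx)+f^j(y)\big|\leq L|x|\,\epsilon_j(b)\qquad(b\in Z,\ x,y\in G).
\end{equation}

\paragraph{Passing to an invariant measure.} Let $\Omega$ be the set of pairs $(\sigma,f)$ of $L$-Lipschitz maps $\sigma:\Z^m\to G$ and $f:G\to\R^m$ with $\sigma(0)=1$ and $f(1)=0$. Since balls in $G$ are finite, $\Omega$ is compact and metrizable in the topology of pointwise convergence. For $p\in\Z^m$, define
$$T_p(\sigma,f)=\Big(q\mapsto\sigma(p)^{-1}\sigma(p+q),\ \ x\mapsto f(\sigma(p)x)-f(\sigma(p))\Big).$$
This formula makes sense for any pair of $L$-Lipschitz maps, and its value always lies in $\Omega$. We have $T_qT_p=T_{p+q}$, and we obtain an action of $\Z^m$ on $\Omega$ by homeomorphisms.

Let $\mu_j$ be the average of the point masses at $T_p(\sigma^j,f^j)$ for $p\in\{0,\ldots,R_j-1\}^m$. Let $\mu$ be a weak limit of a subsequence of the $\mu_j$. As $R_j\to\infty$, the probability measure $\mu$ is invariant. The function
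$$J(\sigma,f)=\Vol(f\circ\sigma;I_1^m)$$
is continuous on $\Omega$. For any pair of $L$-Lipschitz maps it satisfies
\begin{equation}\label{eq:sum}
\sum_{p\in\{0,\ldots,R-1\}^m}J(T_p(\sigma,f))=\Vol(f\circ\sigma;I_R^m).
\end{equation}
Thus \eqref{eq:averagedvolume} gives $\int J\,d\mu\geq c$.

For $b\in Z$ and $x\in G$, the function $(\sigma,f)\mapsto|f(bx)-f(b)-f(x)|$ is also continuous. Taking $y=\sigma^j(p)$ in \eqref{eq:defect}, we see that it is at most $L|x|\epsilon_j(b)$ on the support of $\mu_j$. Hence it vanishes $\mu$-almost everywhere. There are only countably many pairs $(b,x)$, so the set
$$\Omega_0=\{(\sigma,f)\in\Omega:f(bx)=f(b)+f(x)\text{ for all }b\in Z,\ x\in G\}$$
has full measure. By the ergodic decomposition, there is an ergodic invariant probability measure $\nu$ with $\nu(\Omega_0)=1$ and $\int J\,d\nu>0$.

\paragraph{Differentiating.} The function $F(p,(\sigma,f))=f(\sigma(p))$ satisfies the hypotheses of Theorem \ref{thm:ergodic}(b). Let $D$ be the resulting linear map, and choose $(\sigma,f)\in\Omega_0$ at which both parts of that theorem hold. By \eqref{eq:sum} and part (a), the quantity $R^{-m}\Vol(f\circ\sigma;I_R^m)$ converges to $\int J\,d\nu$. By Lemma \ref{lem:perturb} and part (b), it converges to $\det D$. Hence $D$ is invertible, and $(\sigma,D^{-1}\circ f)$ is an $m$-frame. By the definition of $\Omega_0$, the map $\chi=D^{-1}\circ f|_Z$ is a homomorphism for which this frame is equivariant.
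\end{proof}

\subsection{Applying the combing.}
The following is the main step in the proof of Theorem \ref{introtheorem}.

\begin{theorem}\label{maintheorem}
Let $G$ be an infinite finitely generated group with a linear combing, and suppose that $m=\rk(G)$ is finite. Then there are a Lipschitz map $f:G\to\R^m$, a homomorphism $\chi:Z\to\R^m$, and a constant $\epsilon>0$ such that $f(ax)=f(x)+\chi(a)$ for all $a\in Z$ and $x\in G$, and
$$|\chi(a)|\geq\epsilon|a|\qquad\text{for all but finitely many }a\in Z.$$
\end{theorem}

\begin{proof}
Geodesic segments issuing from $1$, together with the function $x\mapsto|x|$, satisfy the hypothesis of Proposition \ref{prop:equivariant} in dimension one. Hence $m\geq1$. By \eqref{eq:framevolume} and Proposition \ref{prop:equivariant}, there is an equivariant $m$-frame $(\sigma,f)$. Let $\chi$ be its homomorphism, and let $L\geq1$ be an integer such that $\sigma$ and $f$ are $L$-Lipschitz.

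Suppose that no $\epsilon$ has the required property. Then there is a sequence of distinct elements $a\in Z$ along which
$$R:=|a|\to\infty\qquad\text{and}\qquad|\chi(a)|=o(R).$$
All limits below are taken along this sequence. We shall contradict the maximality of $m$ in three steps.
\begin{itemize}
\item We join $\sigma$ to $a\sigma$ by a uniformly Lipschitz slab of height $R$ and width $MR$.
\item We construct a $1$-Lipschitz function $g$ which vanishes on the bottom of the slab and equals a fixed multiple of $R$ on the top.
\item We show that, for a suitable constant $M$, the image of the slab under $(f,g)$ has signed volume of order $R^{m+1}$.
\end{itemize}

\paragraph{Constructing the slab.} Let $M$ be a positive integer, to be chosen later independently of $a$, and let $P=I_{MR}^m\times[0,R]$. We define $\tau:P\to G$. On the bottom and the top of $P$, put
$$\tau(p,0)=\sigma(p),\qquad\tau(p,R)=a\sigma(p).$$
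Both of these maps are $L$-Lipschitz. Divide $I_{MR}^m$ into $M^m$ cubes of side $R$. For each face $B$ of this subdivision, we define $\tau$ on the cube $B\times[0,R]$ by induction on $\dim B$.

If $B$ is a vertex $p$, then $d(\sigma(p),a\sigma(p))=R$ by \eqref{eq:displacement}, and we take $\tau$ to be a geodesic on $B\times[0,R]$. If $\dim B\geq1$, then $\tau$ is already defined on every facet of $B\times[0,R]$, and we extend it by Lemma \ref{lem:fill}. There are $m$ rounds of such extensions. The result is $L'$-Lipschitz, where $L'$ depends only on $K$, $L$ and $m$. In particular, $L'$ does not depend on $M$ or $a$. We now fix an integer
\begin{equation}\label{eq:M}
M\geq4m\cdot m!\,(LL')^m+2.
\end{equation}

\paragraph{Separating the top from the bottom.} Let $p$ and $q$ be lattice points of $I_{MR}^m$, and put $t=d(\sigma(p),a\sigma(q))$. Since $(\sigma,f)$ is an equivariant frame and $M$ is fixed,
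$$f(a\sigma(q))-f(\sigma(p))=\chi(a)+f(\sigma(q))-f(\sigma(p))=q-p+o(R),$$
uniformly in $p$ and $q$. Thus $|p-q|\leq Lt+o(R)$. Using \eqref{eq:displacement} again, we find that
$$R=d(\sigma(q),a\sigma(q))\leq L|p-q|+t\leq(1+L^2)t+o(R).$$
Let $\delta=1/(2+2L^2)$. Once $R$ is large, we have $t\geq\delta R$ for all $p$ and $q$. The $1$-Lipschitz function
$$g(x)=\min\Big(\delta R,\ d\big(x,\sigma(I_{MR}^m\cap\Z^m)\big)\Big)$$
then satisfies $g\circ\tau=0$ on the bottom of $P$ and $g\circ\tau=\delta R$ on the top.

\paragraph{The volume of the slab.} Let $u=f\circ\tau$ and $w=g\circ\tau$, extended affinely over the simplices of $P$. The map $u$ is $LL'$-Lipschitz, and $0\leq w\leq\delta R$. By Stokes' theorem,
$$\Vol\big((u,w);P\big)=(-1)^m\int_{\partial P}w\,du_1\wedge\cdots\wedge du_m.$$
The bottom of $P$ contributes zero. On the top we have $w=\delta R$ and $u=f\circ\sigma+\chi(a)$, and the boundary orientation is $(-1)^m$ times the standard one. By \eqref{eq:framevolume}, the top therefore contributes
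$$\delta R\,\Vol(f\circ\sigma;I_{MR}^m)=\delta M^mR^{m+1}+o(R^{m+1}).$$
Each of the remaining $2m$ facets has area $M^{m-1}R^m$, and on these the integrand is at most $\delta R\cdot m!\,(LL')^m$ in absolute value. Hence
$$\Vol\big((u,w);P\big)\geq\delta M^{m-1}R^{m+1}\Big(M-2m\cdot m!\,(LL')^m-o(1)\Big).$$
By \eqref{eq:M}, this is at least $\frac\delta2M^mR^{m+1}$ when $R$ is large.

\paragraph{Conclusion.} The box $P$ is a union of $M^m$ cubes of side $R$. On at least one of them, $(f,g)\circ\tau$ has signed volume at least $\frac\delta2R^{m+1}$. The map $\tau$ is $L'$-Lipschitz and the map $(f,g):G\to\R^{m+1}$ is $(L+1)$-Lipschitz. None of the constants $\delta$, $L$, $L'$ depends on $R$, and $R$ can be taken arbitrarily large. Proposition \ref{prop:equivariant} now gives an $(m+1)$-frame in $G$, which is impossible because $m=\rk(G)$.
\end{proof}

\subsection{Splitting off central subgroups.}\label{subsection:splitting}
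Let $1\to A\to E\to Q\to1$ be a central extension with $A$ and $Q$ finitely generated. A set-theoretic section $s:Q\to E$ defines a cocycle $c$ by
$$s(q)s(q')=c(q,q')\,s(qq'),$$
and every cocycle in the class of the extension arises in this way. The following observation is standard; see \cite{Gersten,KL,FS}.

\begin{lemma}\label{lem:product}
If $\{c(q,q'):q\in Q\}$ is finite for every $q'\in Q$, then $(a,q)\mapsto a\,s(q)$ is a bilipschitz bijection $A\times Q\to E$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be finite generating sets of $A$ and $Q$, so that $X\cup s(Y)$ generates $E$. In the coordinates $(a,q)$, right multiplication by $x\in X$ is $(a,q)\mapsto(ax,q)$, and right multiplication by $s(y)$ is $(a,q)\mapsto(a\,c(q,y),qy)$. The elements $c(q,y)$ with $q\in Q$ and $y\in Y$ form a finite subset of $A$. Hence the endpoints of an edge in either Cayley graph are at bounded distance in the other.
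\end{proof}

\begin{proof}[Proof of Theorem \ref{introtheorem}]
We may assume that $G$ is infinite. By Lemma \ref{lem:rank} we have $m=\rk(G)\leq n$. Let $f$ and $\chi$ be given by Theorem \ref{maintheorem}. Every bounded subset of $\R^m$ has finite preimage under $\chi$, so $\chi$ has finite kernel and discrete image. Thus $Z$ is finitely generated of torsion free rank at most $m$. It also follows that the length of $a\in Z$ in a word metric of $Z$ is at most $C|\chi(a)|+C$, for some constant $C$. Since $|\chi(a)|=|f(a)-f(1)|\leq\Lip(f)\,|a|$, the center is undistorted.

Now let $A\leq Z$. Let $V\subseteq\R^m$ be the span of $\chi(A)$, and let $h:G\to V$ be the composition of $f$ with a linear projection onto $V$. Then $h$ is Lipschitz, and $h(ax)=h(x)+\chi(a)$ for $a\in A$. As $\chi(A)$ is cocompact in $V$, there is a constant $C'$ such that every coset $q\in G/A$ contains an element $s(q)$ with $|h(s(q))|\leq C'$. The cocycle of this section satisfies
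$$|\chi(c(q,q'))|=\big|h(s(q)s(q'))-h(s(qq'))\big|\leq2C'+\Lip(h)\,|s(q')|.$$
For fixed $q'$ it therefore takes finitely many values, and Lemma \ref{lem:product} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{introcorollary}]
Both $\cd_\Q$ and $\asdim$ are finite for $A$, and both are subadditive under extensions; for the latter, see \cite{BellD}. Hence $E$ satisfies (i) or (ii) for some $n$. If $E$ has a linear combing, then the preceding proof shows that the class of the extension is weakly bounded and that $E$ is bilipschitz equivalent to $A\times Q$. Thus $A\times Q$ has a linear combing, and projecting the paths $\gamma_{(1,q)}$ gives a linear combing of $Q$.

Conversely, suppose that $Q$ has a linear combing and that the class is weakly bounded. The group $A$ has a linear combing, so the paths $t\mapsto(\gamma_a(t),\gamma_q(t))$ form a linear combing of $A\times Q$. By Lemma \ref{lem:product}, $E$ has one as well.
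\end{proof}

\end{document}
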